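\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof.} \rm}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}

\title{Quasiperiods that force aperiodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Up to a change of scale, every two-dimensional subshift of finite type is the
set of all words having one given binary T-shaped quasiperiod. Hence a single
overlapping tile can force aperiodicity by translations alone, and it is
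undecidable whether it covers the plane. A centrally symmetric convex tile
never forces aperiodicity in the plane, but it can do so in space.

\medskip
Keywords: quasiperiodicity, coverings, aperiodic tiles, subshifts of finite
type, undecidability
\end{abstract}

\section{Introduction}

A word is quasiperiodic when it is covered by the occurrences, possibly
overlapping, of a finite word called a quasiperiod. This notion is due to
Apostolico and Ehrenfeucht \cite{AE} for finite words and to Marcus \cite{Mar}
for infinite ones. A recurring question is how much order such a covering
imposes. Lev\'e and Richomme \cite{LR} showed that all Sturmian words except
the Lyndon ones are quasiperiodic, so that a quasiperiod is compatible with
aperiodic order. In dimension one it cannot be the cause of this order: a
quasiperiod $q$ also covers the periodic word $q^\omega$.

Gamard and Richomme \cite{GR} took up the question in dimension two, where
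local rules can force aperiodicity, and asked which global properties a
quasiperiod can enforce. Their quasiperiods are rectangles, as are those of the
later works \cite{Gam,BMY}, and a rectangle again covers a periodic word. The
same question arises for quasicrystals. Gummelt \cite{Gum} found a decorated
decagon whose overlapping copies cover the plane only aperiodically, and
Steinhardt and Jeong \cite{SJ} used it to describe a quasicrystal by a single
repeated cell. But this decagon has to be rotated, whereas the occurrences of a
quasiperiod, like the cells of a crystal, are translates of one another.

So can a single quasiperiod, of any shape, force aperiodicity in the plane? If
overlaps are forbidden the answer is negative: a finite set that tiles $\Z^2$
by translations also tiles it periodically, and the tiling problem is decidable
\cite{BN,Bha}. The known aperiodic or undecidable cases use rotations
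\cite{SMKG,One}, several tiles \cite{YS}, or a higher dimension \cite{GT,DL}.

We show that with overlaps one translated tile is as expressive as arbitrary
local rules. Our main result (Theorem~\ref{main}) states that every subshift of
finite type of $\Z^2$ is, up to a change of scale, \emph{exactly} the set of
$q$-quasiperiodic words for one binary pattern $q$. This pattern is an ordinary
horizontal word with seven more letters stacked above one of its positions. It
follows that a quasiperiod can force aperiodicity and that the existence of a
$q$-quasiperiodic word is undecidable. To our knowledge neither fact was known,
even for disconnected patterns.

We then turn to convex decorated tiles such as Gummelt's. In
Section~\ref{secLattice} we prove that a centrally symmetric convex tile which
covers the plane by translations also covers it along a lattice
(Theorem~\ref{lattice}). Thus no decoration of a regular decagon forces
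aperiodicity without rotations. In Section~\ref{secSpace} we show that this
obstruction disappears in dimension three (Theorem~\ref{space}).

Our constructions store information in small displacements of the copies. Some
ingredients are borrowed. Positions in geometric progression, whose differences
are all distinct, are used in tiling reductions such as \cite{YZ}. Periodic
coordinates and wires are standard in simulations between tile sets \cite{DRS}.
In \cite{DDF} one tile simulates a tile set through its orientation, with gaps
allowed. The difficulty specific to translations is that the compatibility of
two copies is invariant under point reflection, and local reflections tend to
create periodic solutions. Section~\ref{secLabels} gives the tool which
excludes them.

\section{Generalities}

Let $A$ be a finite alphabet. A \emph{word} of dimension $d$ is a map
$w:\Z^d\to A$. Its shift by $t\in\Z^d$ is defined by $\sigma^tw(z)=w(z+t)$, and
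$t$ is a \emph{period} of $w$ if $t\neq0$ and $\sigma^tw=w$. A \emph{pattern}
is a map $q:K\to A$ whose \emph{support} $K\subset\Z^d$ is finite and
non-empty. A point $p$ is an \emph{occurrence} of $q$ in $w$ if $w(p+z)=q(z)$
for all $z\in K$. The word $w$ is \emph{$q$-quasiperiodic} if the sets $p+K$,
for $p$ an occurrence of $q$, cover $\Z^d$. We write $X_q$ for the set of these
words.

The \emph{copy} of $q$ at $p$ is the map $z\mapsto q(z-p)$ on $p+K$. A
\emph{$q$-covering} is a set $P$ such that $P+K=\Z^d$ and any two copies at
points of $P$ agree where both are defined. A $q$-covering defines a word of
$X_q$. Conversely the occurrences of $q$ in a word of $X_q$ form a
$q$-covering.

A \emph{subshift of finite type} (SFT) is the set of words avoiding finitely
many given patterns. Each $X_q$ is an SFT. After the usual recoding by blocks,
which is an effective conjugacy, any SFT $X$ is given by an alphabet $\Sigma$
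and relations $N_1,\ldots,N_d\subset\Sigma^2$: a word belongs to $X$ if every
pair of consecutive letters in direction $i$ belongs to $N_i$. We always assume
that $X$ has this form. We call $X$ \emph{aperiodic} if it is non-empty and
none of its words has a period.

\begin{theorem}{\rm\cite{Ber,Rob,CK}}\label{known}
For $d=2$ and $d=3$ there exist aperiodic SFTs, and it is undecidable whether a
given SFT is empty.
\end{theorem}

\section{Labels and differences}\label{secLabels}

Whether two copies of a pattern agree depends only on the difference of their
positions. In this section we explain how to recover symbols from differences.

Let $\Lambda$ be a lattice, $\Gamma$ a subgroup of finite index, and $S=-S$ a
finite subset of $\Lambda\setminus\Gamma$ generating $\Lambda$. A
\emph{system} consists of a finite set $\Xi$ of \emph{labels}, a \emph{class}
$\kappa(\alpha)\in\Lambda/\Gamma$ for each label $\alpha$, and sets
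$E_g\subset\Xi^2$ for $g\in S$, such that $(\alpha,\beta)\in E_g$ implies
$$\kappa(\beta)=\kappa(\alpha)+g\qquad\mbox{and}\qquad(\beta,\alpha)\in E_{-g}.$$
In particular it implies $\alpha\neq\beta$. A labelling
$\lambda:\Lambda\to\Xi$ is \emph{valid} if $(\lambda(v),\lambda(v+g))\in E_g$
for all $v\in\Lambda$ and $g\in S$. In this case
$\kappa(\lambda(v))=\kappa(\lambda(0))+v$ for all $v$.

We identify the labels with distinct powers of $4$, and we denote the largest
one by $R$. Writing numbers in base $4$ gives:

\begin{fact}\label{sidon}
A sum of at most three labels determines these labels with their
multiplicities. Hence a non-zero difference $\beta-\alpha$ of labels determines
the pair $(\alpha,\beta)$.
\end{fact}

Put $D_g=\{\beta-\alpha:(\alpha,\beta)\in E_g\}$. A function $f:\Lambda\to\Z$
is \emph{admissible} if $f(v+g)-f(v)\in D_g$ for all $v\in\Lambda$ and
$g\in S$. For $\lambda$ valid and $m\in\Z$, the functions
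\begin{equation}\label{forms}
v\mapsto m+\lambda(v)\qquad\mbox{and}\qquad v\mapsto m-\lambda(-v)
\end{equation}
are admissible. The system is \emph{rigid} if there are no others.
Fact~\ref{sidon} has the following consequence.

\begin{fact}\label{values}
An admissible function with all its values in $m+\Xi$, or all its values in
$m-\Xi$, has one of the forms {\rm(\ref{forms})}.
\end{fact}

Fix an admissible function $f$. A \emph{triangle} is a set of three points of
$\Lambda$ whose differences belong to $S$. It has \emph{type} $(+,m)$ if $f$
maps it into $m+\Xi$, and type $(-,m)$ if $f$ maps it into $m-\Xi$.

\begin{lemma}\label{triangle}
Let $\{o,o+g,o+g'\}$ be a triangle, and write $f(o+g)-f(o)=\beta-\alpha$ and
$f(o+g')-f(o)=\beta'-\alpha'$ as differences of labels. Exactly one of the
equalities $\alpha=\alpha'$, $\beta=\beta'$ holds. The triangle has a unique
type, which is $(+,f(o)-\alpha)$ in the first case and $(-,f(o)+\beta)$ in the
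second.
\end{lemma}

\begin{proof}
The third side gives $(\beta'-\alpha')-(\beta-\alpha)=\delta-\gamma$ for labels
$\gamma\neq\delta$, so the two equalities cannot both hold. By
Fact~\ref{sidon} the multisets $\{\beta',\alpha,\gamma\}$ and
$\{\alpha',\beta,\delta\}$ coincide. If neither equality holds, then neither
$\beta'$ nor $\alpha$ belongs to $\{\alpha',\beta\}$. Both must then be matched
with the single entry $\delta$, which is impossible.

If $\alpha=\alpha'$, the values of $f$ on the triangle are $m+\alpha$,
$m+\beta$, $m+\beta'$ with $m=f(o)-\alpha$. Conversely, if the triangle has
type $(+,m)$, then Fact~\ref{sidon} gives $\alpha=\alpha'=f(o)-m$. The other
sign is treated in the same way.
\end{proof}

Adjacent triangles may have opposite signs. The next lemma gives a situation in
which the classes prevent this.

\begin{lemma}\label{wheel}
Let $u_1,u_2,u_3,u_4\in S$, with indices modulo $4$. Assume that the four
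vectors $u_k-u_{k+1}$ belong to $S$ and that no non-empty proper subfamily of
them has its sum in $\Gamma$. Then for each $o\in\Lambda$ the four triangles
$\{o,o+u_k,o+u_{k+1}\}$ have the same type.
\end{lemma}

\begin{proof}
Write $f(o+u_k)-f(o)=\beta_k-\alpha_k$ with $(\alpha_k,\beta_k)\in E_{u_k}$.
Let $I$ be the set of indices $k$ such that $\beta_k=\beta_{k+1}$. For $k\in I$
we have $\kappa(\alpha_{k+1})-\kappa(\alpha_k)=u_k-u_{k+1}$ modulo $\Gamma$.
For $k\notin I$ we have $\alpha_{k+1}=\alpha_k$ by Lemma~\ref{triangle}.
Summing over $k$ gives $\sum_{k\in I}(u_k-u_{k+1})\in\Gamma$. So $I$ is empty
or contains all four indices: all the $\alpha_k$ are equal, or all the
$\beta_k$ are. We conclude with Lemma~\ref{triangle}.
\end{proof}

\section{T-shaped quasiperiods}\label{secT}

A \emph{T-pattern} is a pattern over $\{0,1\}$ whose support is the union of a
\emph{bar} $\{(i,0):-n^-\leq i\leq n^+\}$, with $n^-,n^+>0$, and of the
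\emph{stem} $\{(0,h):1\leq h\leq7\}$, and whose stem reads $1111000$ from
bottom to top. It is thus a simply connected polyomino with eight rows.

Throughout this section $X$ is a two-dimensional SFT given by $\Sigma$, $N_1$
and $N_2$. We build from $X$ a rigid system, then a T-pattern $q$, and we
determine all $q$-coverings.

\subsection{A rigid system}

Let $\Lambda=\{(x,y)\in\Z^2:x+3y\equiv0\pmod{14}\}$ and
$\Gamma=28\Z\times14\Z$. Let $S=\{\pm g_1,\ldots,\pm g_4\}$, where
$$g_h=(-z_h,h),\qquad(z_1,z_2,z_3,z_4)=(3,6,-5,-2).$$
Note that $z_h\equiv3h\pmod{14}$. With $e=(14,0)$, the pair $(e,g_1)$ is a
basis of $\Lambda$, and
$$g_2=2g_1,\qquad g_3=3g_1+e,\qquad g_4=4g_1+e.$$
Consider the two following paths, whose steps belong to $S$:
\begin{align*}
&(0,0),\ (5,3),\ (11,1),\ (14,0),\ (19,3),\ (25,1),\ (28,0);\\
&(0,0),\ (2,4),\ (4,8),\ (6,12),\ (0,14).
\end{align*}
They visit nine classes modulo $\Gamma$. Each of these classes receives one
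label for each letter of $\Sigma$. Every other class receives a single label.

A pair $(\alpha,\beta)$ with $\kappa(\beta)=\kappa(\alpha)+g$ belongs to $E_g$,
subject to one restriction. Suppose that its two classes are those of
consecutive points of one of the paths, and let $s$ be the letter attached to
the earlier point and $s'$ the letter attached to the later one. We require
$(s,s')\in N_1$ for the last step of the first path, $(s,s')\in N_2$ for the
last step of the second path, and $s=s'$ for the other steps.

For $w\in X$, let $\lambda_w$ be the labelling with
$\kappa(\lambda_w(v))=v+\Gamma$ which carries the letter $w(i,j)$ along the two
paths translated to start at $(28i,14j)$, their final points excepted. By
construction the valid labellings are exactly the translates of the
$\lambda_w$, $w\in X$.

\begin{lemma}\label{rigid2}
This system is rigid.
\end{lemma}

\begin{proof}
Let $f$ be admissible. Lemma~\ref{wheel} applies to $(-g_1,g_1,g_4,g_3)$: the
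successive differences are $-g_2,-g_3,g_1,g_4$, and no non-empty proper
subfamily of their ordinates $-2,-3,1,4$ has a sum divisible by $14$. So the
triangles
$$\{o-g_1,o,o+g_1\},\qquad U(o)=\{o,o+g_1,o+g_4\},\qquad
V(o)=\{o,o+g_3,o+g_4\}$$
and $\{o,o+g_3,o-g_1\}=U(o-g_1)$ have a common type $\theta(o)$. The lemma also
applies to the four opposite vectors, and shows that
$\{o,o-g_1,o-g_4\}=V(o-g_4)$ has type $\theta(o)$. Hence
$\theta(o)=\theta(o-g_1)=\theta(o-g_4)$. Since $g_1$ and $g_4$ generate
$\Lambda$, the type $\theta$ is constant, and Fact~\ref{values} applies.
\end{proof}

\subsection{The pattern}

The paths avoid the classes of $(1,9)$, $(15,9)$ and $(8,2)$. Call their labels
$a$, $b$ and $c$ respectively. We number the labels so that $a=1$ is the
smallest one and $b=R$ is the largest. Put
$$L=1000R,\qquad G=7L-5R,\qquad n^+=7L+c-a-1,\qquad n^-=7L+b-c-1.$$
Both $n^+$ and $n^-$ lie between $7L$ and $7L+R$. Let $q$ be the T-pattern
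whose bar has the letter $1$ exactly at the abscissae
\begin{equation}\label{ones}
-G,\qquad G,\qquad\mbox{and}\qquad z_hL-\delta\quad(1\leq h\leq4,\ \delta\in D_{g_h}).
\end{equation}
The four letters $1$ of the stem will test the four kinds of differences. The
top of the stem will distinguish the two forms in (\ref{forms}).

For $f:\Lambda\to\Z$ we put
$$P_f=\{(Lx+f(x,y),\,y):(x,y)\in\Lambda\},$$
and we index the copies of $q$ at these points by $\Lambda$. The bars of the
copies $v$ and $v+e$ are separated by
\begin{equation}\label{gap}
f(v+e)-f(v)-(b-a)+1
\end{equation}
cells if this number is positive. Otherwise they touch or overlap.

\begin{lemma}\label{sufficient}
If $\lambda$ is valid, then $P_\lambda$ is a $q$-covering.
\end{lemma}

\begin{proof}
For $f=\lambda$, the number (\ref{gap}) is positive only if $\lambda(v)=a$ and
$\lambda(v+e)=b$. It is then equal to $1$ and, for $v=(x,y)$, the missing cell
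has abscissa $Lx+a+n^++1=L(x+7)+c$. Considering classes we get
$\lambda(x+7,y-7)=c$, so this cell is the top of the stem of the copy
$(x+7,y-7)$. Thus all cells are covered.

Two bars meet only if they are consecutive in a row. On each of them the common
cells have abscissae of absolute value at least $7L-2R>G$, and so carry the
letter $0$. If the stems of the copies $(x,y)$ and $(x',y')$ meet, then $x=x'$
and $|y-y'|\leq6$, which forces $y=y'$.

Finally, suppose that the cell at height $h$ of the stem of the copy $v=(x,y)$
lies on the bar of the copy $v'=(x',y+h)$. Its abscissa on this bar is
$L(x-x')-(\lambda(v')-\lambda(v))$, where $|x-x'|\leq7$ and
$x-x'\equiv3h\pmod{14}$. If $h\leq4$, then $v'=v+g_h$ and this abscissa is in
the list (\ref{ones}). If $h=5,6,7$, it is within $R$ of $L$, $4L$, $\pm7L$
respectively, and it is not in the list. In all cases the letters agree.
\end{proof}

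\subsection{All the coverings}

We now prove the converse. In the next three lemmas $P$ is an arbitrary
$q$-covering, and $x(p)$ denotes the abscissa of a point $p$.

\begin{lemma}\label{rows}
Among three consecutive cells of a row, at least one lies on a bar. The points
of $P$ in each row form a bi-infinite sequence, and the distance between two
consecutive ones is within $10R$ of $14L$.
\end{lemma}

\begin{proof}
Suppose that two points of $P$ in one row are at distance $t$ with
$0<t\leq2G$. The abscissa $G$ of the left bar is the abscissa $G-t$ of the
right one, and the abscissa $-G$ of the right bar is the abscissa $t-G$ of the
left one. So $G-t$ and its opposite are both in the list (\ref{ones}). Apart
from $\pm G$, the numbers of this list are within $R$ of $3L$, $6L$, $-5L$ or
$-2L$. Hence $t=2G$. So all distances in a row are at least $2G=14L-10R$.

Suppose that three consecutive cells lie on no bar. They lie on the stems of
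three copies whose bars are in the seven rows below. The rows of two of these
bars differ by some $h\leq3$, and $h\neq0$ by the first part. The lower copy
then puts a letter $1$ on the bar of the upper one at an abscissa in $[-2,2]$,
which is impossible. Consequently consecutive points of $P$ are at distance at
most $n^++n^-+3=14L+R$.
\end{proof}

\begin{lemma}\label{neighbours}
For $p\in P$ and $1\leq h\leq4$, there is a point $\varphi_h(p)\in P$ of the
form $p+(-z_hL+\delta,\,h)$ with $\delta\in D_{g_h}$.
\end{lemma}

\begin{proof}
Let $J=\{1,2,3,4,7\}$. For any $r\in P$ and $1\leq h\leq4$, the cell $r+(0,h)$
carries the letter $1$. Either it lies on a bar, at one of the abscissae
(\ref{ones}), or it is one of the two cells following the right end of a bar.
In both cases we obtain a point $r'\in P$ in the row of this cell such that
$x(r)-x(r')$ is within $5R$ of $zL$, where $z\in\{z_1,z_2,z_3,z_4,-7,7\}$. We
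have $z\equiv3j\pmod{14}$ for a unique $j\in J$. If $j\leq4$, then
$x(r)-x(r')\in z_jL-D_{g_j}$. So it suffices to show that $j=h$ when $r=p$.

Choose in each row $y$ a point $p_y\in P$ with $|x(p_y)-x(p)|\leq8L$, one of
them being $p$. Let $r'$ and $j=j(y,h)$ be obtained as above from $r=p_y$. Then
$|x(r')-x(p_{y+h})|\leq23L+5R$, so $r'$ and $p_{y+h}$ are equal or consecutive
in their row. Hence $x(p_y)-x(p_{y+h})$ is within $15R$ of $3j(y,h)L+14L\Z$.
Put $t_y=j(y,1)$. Since $75R<L$ and $3$ is invertible modulo $14$, we get
$$j(y,h)\equiv t_y+\cdots+t_{y+h-1}\pmod{14}\qquad(1\leq h\leq4).$$
A sum of two elements of $J$ is at most $14$, so it is congruent to an element
of $J$ only if it equals this element. By induction on $h$, the congruences are
equalities.

Thus every sum of four consecutive $t_y$ is $4$ or $7$, and every sum of three
is at most $4$. If $t_y\geq2$ for some $y$, then
$t_{y-1}+t_y+t_{y+1}+t_{y+2}=7$. This gives $t_{y-1}\geq3$, and then
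$t_{y-1}+t_y+t_{y+1}>4$, a contradiction. So all $t_y$ equal $1$ and
$j(y,h)=h$.
\end{proof}

\begin{lemma}\label{necessary}
The set $P$ is a translate of $P_\lambda$ for a valid labelling $\lambda$.
\end{lemma}

\begin{proof}
We may assume that $(0,0)\in P$. Let $\psi(p)$ be the point of $P$ following
$p$ in its row. By Lemma~\ref{rows}, two points of $P$ in one row at distance
less than $L$ coincide. Comparing positions therefore gives
$$\varphi_1\psi=\psi\varphi_1,\qquad\varphi_2=\varphi_1^2,\qquad
\varphi_3=\psi\varphi_1^3,\qquad\varphi_4=\psi\varphi_1^4.$$
By the first relation, $\varphi_1$ maps each row of $P$ bijectively onto the
next one. So $ie+kg_1\mapsto\psi^i\varphi_1^k(0,0)$ is a bijection from
$\Lambda$ to $P$. It preserves ordinates and turns the addition of $g_h$ into
$\varphi_h$. By Lemma~\ref{neighbours}, $P=P_f$ with $f$ admissible.

By Lemma~\ref{rigid2}, it remains to exclude the case $f(v)=m-\lambda(-v)$ with
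$\lambda$ valid. All classes occur in $\lambda$, so there is $u$ with
$\lambda(u)=a$ and $\lambda(u+e)=b$. For $v=(x,y)=-u-e$ we have $f(v)=m-b$ and
$f(v+e)=m-a$. By (\ref{gap}) one cell lies between the bars of the copies $v$
and $v+e$, and its abscissa is $L(x+7)+m+c-a-b$. This cell must lie on the stem
of a copy $v'=(x',y')$. Hence
$$L(x'-x-7)=\lambda(-v')+c-a-b.$$
The right side has absolute value less than $L$, so it is zero. Thus
$a+b=c+\lambda(-v')$, which contradicts Fact~\ref{sidon} because
$c\notin\{a,b\}$.
\end{proof}

These lemmas give the main result.

\begin{theorem}\label{main}
From any two-dimensional SFT $X$ one can compute a T-pattern $q$ and an integer
$W\geq1$ for which there is a continuous injective map $\Phi:X\to X_q$ such
that:
\begin{enumerate}
\item $\Phi(\sigma^{(i,j)}w)=\sigma^{(Wi,14j)}\Phi(w)$ for all $w\in X$ and
$(i,j)\in\Z^2$;
\item $X_q$ is the disjoint union of the sets $\sigma^{(i,j)}\Phi(X)$ with
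$0\leq i<W$ and $0\leq j<14$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $q$ as above and $W=28L$. Let $\Phi(w)$ be the word defined by the
covering $P_{\lambda_w}$ of Lemma~\ref{sufficient}. Each of its letters depends
on finitely many letters of $w$, so $\Phi$ is continuous. Translating a
labelling $\lambda$ by $(x,y)\in\Lambda$ translates $P_\lambda$ by $(Lx,y)$.
This gives the first property. Together with Lemma~\ref{necessary}, it also
shows that $X_q$ is the stated union.

The occurrences of $q$ in $\Phi(w)$ form a covering which contains
$P_{\lambda_w}$. By Lemma~\ref{rows} this covering equals $P_{\lambda_w}$. So
if $\Phi(w')=\sigma^t\Phi(w)$, then $P_{\lambda_{w'}}+t=P_{\lambda_w}$. Suppose
that this translation sends the copy $0$ to the copy $v_0=(x_0,y_0)$. Since
labels are at most $L/1000$, it sends each copy $v$ to the copy $v+v_0$, and
$\lambda_w(v+v_0)-\lambda_{w'}(v)$ does not depend on $v$. By
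Fact~\ref{sidon} this constant is zero. Hence $t=(Lx_0,y_0)$, and comparing
classes gives $v_0\in\Gamma$. Thus $t\in W\Z\times14\Z$, and the union is
disjoint. If $t=0$, then $v_0=0$ and $w=w'$, so $\Phi$ is injective.
\end{proof}

\begin{corollary}\label{aperiodic}
There is a T-pattern $q$ such that $q$-quasiperiodic words exist and none of
them has a period. It is undecidable whether a given T-pattern is a quasiperiod
of some word.
\end{corollary}

\begin{proof}
In Theorem~\ref{main}, $X_q$ is empty if and only if $X$ is. If a shift of
$\Phi(w)$ has a period $(i,j)$, then $\Phi(w)$ has the period $14W(i,j)$, and
$w$ has the period $(14i,Wj)$. Both statements now follow from
Theorem~\ref{known}.
\end{proof}

We close this section by returning to Sturmian words. If a one-dimensional
subshift is defined by a recursively enumerable list of forbidden factors, then
the two-dimensional words obtained by repeating one of its elements in every
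row form a letter-to-letter image of an SFT \cite{AS,DRS}. This applies to the
Sturmian subshift of any computable irrational slope. By Theorem~\ref{main},
for each such slope there is a T-pattern $q$ such that every $q$-quasiperiodic
word encodes a bi-infinite Sturmian word of this slope, and every such Sturmian
word is encoded. In the plane, a quasiperiod can therefore enforce Sturmian
order.

\section{A connection with lattice coverings}\label{secLattice}

A T-pattern is far from convex. To study convexity we move to Euclidean space.
A \emph{tile} is an arbitrary map $q:K\to A$ whose support $K\subset\RR^d$ is
compact with non-empty interior. A \emph{$q$-covering} is now a locally finite
set $P\subset\RR^d$ such that $P+K=\RR^d$ and any two copies at points of $P$
agree where both are defined.

In this section $d=2$, and $K$ is convex with $K=-K$. Distances are measured in
the norm whose unit ball is $K$. A \emph{disc} of centre $z$ and radius
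$\rho>0$ is a set $z+\rho K$. For undecorated $K$, comparing an arbitrary
covering with a lattice covering through its triangles is a classical idea
(see \cite{BR}). Here we must also show that the decorations agree. We first
select a triangle of the Delaunay subdivision.

\begin{lemma}\label{delaunay}
If $P$ is locally finite and $P+K=\RR^2$, then three non-collinear points of
$P$ lie on the boundary of a disc of radius at most $1$.
\end{lemma}

\begin{proof}
Let $F(z)$ be the finite set of points of $P$ nearest to $z$. They are at
distance at most $1$ from $z$, and $F(z')\subset F(z)$ for $z'$ close to $z$.
Choose a point $y$ on no line through two points of $P$. The map
$z\mapsto y+z-\conv F(z)$ sends the points of $y+K$ to non-empty convex compact
subsets of $y+K$, and its graph is closed. By Kakutani's fixed point theorem
some $z$ belongs to its image, that is, $y\in\conv F(z)$. By the choice of $y$,
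the set $F(z)$ is not contained in a line.
\end{proof}

\begin{lemma}\label{side}
Let $C$ be a disc of radius $1$ and $D$ a disc of radius at most $1$. Let
$p,p'\in D\setminus C$ be such that $C$ meets the segment $[p,p']$, and let
$u\in C\setminus\inter D$ lie outside the line $\ell$ through $p$ and $p'$.
Then the centre of $C$ lies strictly on the same side of $\ell$ as $u$.
\end{lemma}

\begin{proof}
Dilate $D$ to radius $1$ from the point where its boundary meets the segment
joining its centre to $u$. This preserves the hypotheses, so we may assume that
$D=C+\tau$.

Let $o$ be the centre of $C$, and let $h$ be an affine function vanishing on
$\ell$ with $h(u)>0$. Assume that $h(o)\leq0$. The chord $C\cap\ell$ lies
strictly between $p$ and $p'$, so it is shorter than $D\cap\ell$. By convexity
and symmetry of $K$, the length of $(z+K)\cap\ell$ is a non-increasing function
of $|h(z)|$. Hence $|h(o+\tau)|<|h(o)|$, and so $h(o+\tau)>h(o)$. We can thus
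write $u=m+k\tau$ with $m\in\ell$ and $k>0$.

Suppose that $m$ lies strictly between $p$ and $p'$. The triangle with vertices
$p-\tau$, $p'-\tau$, $u$ is contained in $C$. The point $u-\tau$ lies strictly
between $m-\tau$ and $u$, hence in the interior of this triangle. This gives
$u\in\inter D$, a contradiction.

Otherwise one of $p,p'$, say $p$, equals $\mu m+(1-\mu)x$ with $x\in C\cap\ell$
and $0<\mu\leq1$. Then $C$ contains $\mu u+(1-\mu)x=p+\mu k\tau$, and it
contains $p-\tau$. So it contains $p$, again a contradiction.
\end{proof}

\begin{theorem}\label{lattice}
Let $q$ be a planar tile whose support is convex and centrally symmetric. If
there is a $q$-covering, then there is one which is a lattice.
\end{theorem}

\begin{proof}
We may assume that $K=-K$. Take the triangle $\Delta$ given by
Lemma~\ref{delaunay}, translated so that one vertex is $0$. Its vertices
generate a lattice $\Lambda$, which is the vertex set of a triangulation of the
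plane by translates of $\Delta$ and $-\Delta$. Since $K=-K$, each of these
triangles is inscribed in a disc of radius at most $1$. Two copies of $q$
joined by an edge of the triangulation agree, because the same difference
occurs in the given covering.

The three translates of $K$ at the vertices of a triangle contain the centre of
its disc, so their union is star-shaped about this centre. The union also
contains the three sides, whose lengths are at most $2$. Hence it contains the
triangle, and $\Lambda+K=\RR^2$.

The copies covering a point $z$ are those at the points of $\Lambda\cap C$,
where $C=z+K$. To show that they agree at $z$, it suffices to join any two
distinct points $u,v\in\Lambda\cap C$ by a path of edges with all vertices in
$C$. There is a triangle $u,p,p'$ of the triangulation such that
$v-u=i(p-u)+j(p'-u)$ with integers $i,j\geq0$. We argue by induction on $i+j$.
If $i=0$ or $j=0$, the segment $[u,v]$ is such a path. If $i,j\geq1$, it is
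enough to show that $C$ contains $p$ or $p'$.

Let $r=p+p'-u$, and let $D$ and $D'$ be the discs in which the triangles
$u,p,p'$ and $r,p,p'$ are inscribed. The point $r$ is a convex combination of
$p$, $p'$ and $v$ in which $v$ has weight $1/(i+j-1)$. As $r\notin\inter D'$,
we have $v\notin\inter D'$. The segment $[u,v]$ is contained in $C$ and crosses
$[p,p']$. If $C$ contained neither $p$ nor $p'$, Lemma~\ref{side} applied to
$(u,D)$ and to $(v,D')$ would put the centre of $C$ strictly on both sides of
the line through $p$ and $p'$.
\end{proof}

Remark: the same proof works if copies are only required to agree outside a set
of measure zero.

\section{Convex quasiperiods in dimension three}\label{secSpace}

We now show that Theorem~\ref{lattice} fails in space. Let $\Lambda$ be the
lattice with basis
$$v_1=(2,6,0),\qquad v_2=(2,-3,6),\qquad v_3=(2,-3,-6),$$
let $\Gamma=2\Lambda$, and let $S$ consist of the twelve vectors $\pm v_i$ and
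$\pm(v_i+v_j)$, $i\neq j$. Given a three-dimensional SFT $X$, we take one label
for each element of $(\Lambda/\Gamma)\times\Sigma$. A pair of labels belongs to
$E_g$ if the classes differ by $g$ and if, when $g=v_i$ (resp.\ $g=-v_i$), the
pair of letters (resp.\ the reversed pair) belongs to $N_i$. A valid labelling
amounts to a class at the origin and a word of $X$, read in the basis
$v_1,v_2,v_3$.

\begin{lemma}\label{rigid3}
This system is rigid.
\end{lemma}

\begin{proof}
Let $f$ be admissible, and let $\theta_{ij}(u)$ be the type of
$\{u,u+v_i,u+v_i+v_j\}$. For $\{i,j,k\}=\{1,2,3\}$, Lemma~\ref{wheel} applies
to $(-v_i,v_j,v_j+v_k,v_k)$. Indeed the successive differences are $-v_i-v_j$,
$-v_k$, $v_j$, $v_k+v_i$, and only the empty and the full subfamilies sum to an
element of $2\Lambda$. With $o=u+v_i$ we obtain
$$\theta_{ij}(u)=\theta_{ik}(u)=\theta_{jk}(u+v_i)=\theta_{kj}(u+v_i).$$
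The first and last equalities, valid for all $u$ and all indices, show that
$\theta_{ij}(u)$ does not depend on $(i,j)$. The middle one then shows that it
does not depend on $u$. We conclude with Fact~\ref{values}.
\end{proof}

Let $Q=[-3,3]^3$ and, in this section, $e=(1,0,0)$. The vectors
$v_1+v_2+v_3=(6,0,0)$, $v_1$, $v_2$ form a triangular basis of $\Lambda$, so
the cubes $Q+v$, $v\in\Lambda$, tile space.

\begin{lemma}\label{polytope}
There are a convex polytope $K=-K$ with rational vertices and vertices $k_g$ of
$K$, $g\in S$, such that:
\begin{enumerate}
\item $Q\subset\inter K$, and $0\notin K+v$ for $v\in\Lambda\setminus\{0\}$;
\item the line $k_g+\RR e$ meets $K$ only at $k_g$;
\item $k_g\notin K+v$ for $v\in\Lambda\setminus\{0,g\}$;
\item the points $k_g-g$ are distinct non-zero points of $\inter Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in S$, the set $Q\cap(Q+g)$ is a non-degenerate rectangle in a face of
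$Q$ parallel to $e$. Choose a point $c_g$ in its relative interior. It belongs
to no third cube of the tiling, and the points $c_g-g$ are distinct. Let $\pi$
be the projection on the last two coordinates. We can arrange that
$c_{-g}=-c_g$ and that the twelve points $\pi(c_g)$, which lie on the boundary
of the square $\pi(Q)$, are distinct.

Let $\Omega=-\Omega$ be a strictly convex planar body, close to $\pi(Q)$ and
containing it in its interior. Define $k_g$ by keeping the first coordinate of
$c_g$ and moving $\pi(c_g)$ radially to the boundary of $\Omega$. Let $K$ be
the convex hull of the $k_g$ and of $(1+\varepsilon)Q$, where $\varepsilon>0$
is rational and $(1+\varepsilon)\pi(Q)\subset\inter\Omega$. By strict
convexity, $\pi(k_g)$ is outside the convex hull of $(1+\varepsilon)\pi(Q)$ and
of the other points $\pi(k_{g'})$. This gives Property~2. The other properties
hold when $\Omega$ is close enough to $\pi(Q)$. All these conditions survive a
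small symmetric perturbation making the $k_g$ rational.
\end{proof}

\begin{theorem}\label{space}
There is a tile $q$, whose support is a centrally symmetric convex polytope
$K\subset\RR^3$, such that $q$-coverings exist and none of them is invariant
under a non-zero translation. The existence of a covering is undecidable for
tiles with support $K$ which are constant outside finitely many rational
points.
\end{theorem}

\begin{proof}
Take $K$ from Lemma~\ref{polytope}, an SFT $X$ and the system above. Let
$\eta=\eta_0/R$, where $\eta_0>0$ is a small enough rational number depending
only on $K$. We define $q$ over the alphabet $S\cup\{\ast,\diamond\}$. The
centre $0$ has the letter $\ast$. For $g\in S$, the letter $g$ is put on the
\emph{key} $k_g$ and on the \emph{locks} $k_g-g-\eta\delta e$, $\delta\in D_g$.
All other points have the letter $\diamond$. This is well defined by
Properties~1 and~4. For $f:\Lambda\to\Z$ put
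$P_f=\{v+\eta f(v)e:v\in\Lambda\}$. By Property~1, $P_f+K=\RR^3$ whenever
$|f|\leq R$.

Let $\lambda$ be valid. Two copies in $P_\lambda$ can disagree only at a
centre, a key or a lock. By Property~1 a centre lies in no other copy. The key
of letter $g$ of the copy $v$ and the locks of letter $g$ of the copy $v+g$ all
lie on the line $v+k_g+\RR e$, close to $v+k_g$. By Property~3 they lie in no
third copy. By Property~2 the copy $v$ meets this line only at its key, and
this key is the lock of the copy $v+g$ given by
$\delta=\lambda(v+g)-\lambda(v)$. So $P_\lambda$ is a $q$-covering.

Conversely let $P$ be a $q$-covering, translated so that $0\in P$. The letter
$\ast$ occurs only once in $q$, so no point of $P$ lies in the copy at another
point of $P$. In particular distinct points of $P$ are at Euclidean distance
more than $3$. For $p\in P$ and $g\in S$, the key $p+k_g$ is on the boundary of
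$p+K$. The union of the other copies is closed and contains the complement of
$p+K$, so it contains this key. The key must therefore be a lock of letter $g$
of another copy. This copy is at a point
$$\varphi_g(p)=p+g+\eta\delta e,\qquad\delta\in D_g.$$
Since close points of $P$ coincide, the maps $\varphi_g$ commute,
$\varphi_{-g}=\varphi_g^{-1}$, and
$\varphi_{v_i+v_j}=\varphi_{v_i}\varphi_{v_j}$. They define an action of
$\Lambda$ on $P$, and the orbit of $0$ is $P_f$ for an admissible $f$ with
$f(0)=0$. By Lemma~\ref{rigid3}, $f$ has one of the forms (\ref{forms}) for a
valid $\lambda$, so $|f|\leq R$. The copies in $P_f$ then cover space, which
leaves no room for another point of $P$. Hence $P=P_f$.

Thus a $q$-covering exists if and only if $X$ is non-empty. Suppose that
$P_f+t=P_f$ with $t\neq0$. Then $t=v_0+\eta f(v_0)e$ for some $v_0\neq0$, and
$f(v+v_0)-f(v)=f(v_0)$ for all $v$. As $f$ is bounded, $f(v_0)=0$. So $\lambda$
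and the corresponding word of $X$ have a period. Both statements follow from
Theorem~\ref{known}.
\end{proof}

One case is not settled by these results: we do not know whether a planar tile
whose support is convex but not centrally symmetric, a triangle for instance,
can force aperiodicity by translations alone.

\end{document}
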